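\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathrm K}
\newcommand{\uK}{\underline{\mathrm K}}
\newcommand{\Kk}{\underline{\mathrm K}_{\langle\kappa\rangle}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\tor}{\operatorname{tor}}
\newcommand{\Ext}{\operatorname{Ext}}

\title[When the coefficient transformations are necessary]
{Bockstein operations and torsion:\\ when the coefficient transformations are necessary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L35; Secondary 19K35, 46L80}
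\keywords{AD algebra, AH algebra, total K-theory, Bockstein operations, classification}

\begin{document}

\begin{abstract}
An, Liu and Ma found two non-isomorphic AD algebras of real rank zero whose ordered total K-theories agree once the coefficient transformations $\kappa$ are forgotten. We determine exactly which K-groups allow this. For AD algebras of real rank zero with $\K_0\cong G$ and $\K_1\cong H$, the maps $\kappa$ are redundant if and only if, for every prime $p$, either $G/pG$ is finite or the $p$-primary torsion of $H$ is bounded. Otherwise continuum many algebras share one reduced invariant. We also decide when the maps $\kappa_{n,mn}$ alone suffice. For the larger class of Dadarlat and Gong we give a necessary and sufficient condition on the torsion subgroups of $\K_0$ and $\K_1$. In that class $\kappa$ is necessary even for bounded torsion, and none of its generators can be omitted.
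\end{abstract}

\maketitle

\section{Introduction}

Ordered $\K_*$-groups do not classify non-simple AH or AD algebras of real rank zero \cite{Gong}. Dadarlat and Gong \cite{DG} proved that these algebras, and more generally the AHD algebras of real rank zero, are classified by the total K-theory
$$
\uK(A)=\K_*(A)\oplus\bigoplus_{n\ge2}\K_*(A;\Z_n),
$$
together with its order, its scale and the operations
$$
\rho^j_n:\K_j(A)\to\K_j(A;\Z_n),\qquad \beta_n^j:\K_j(A;\Z_n)\to\K_{j+1}(A),
$$
$$
\kappa^j_{m,n}:\K_j(A;\Z_n)\to\K_j(A;\Z_m).
$$
These operations generate a category $\Lambda$. The maps $\kappa$ are generated by the \emph{inclusions} $\kappa_{mn,m}$ and the \emph{reductions} $\kappa_{n,mn}$. An element of $\uK(A)$ is positive if its $\K_0$-component is the class of a projection $e$ and it comes from $\uK(I_e)$, where $I_e$ is the ideal generated by $e$.

Which operations does the classification need? Dadarlat and Eilers \cite{DE99} showed that $\beta$ is needed, and An and Liu \cite{AL} treated $\rho$. For AD algebras of real rank zero, Eilers \cite{Ei96} showed that $\kappa$ is not needed if $\tor\K_1$ is bounded. Moreover, the inclusions always suffice for these algebras, since they are classified by an invariant with coefficients in $\Q/\Z$ \cite{DE98}. An, Liu and Ma \cite{ALM} recently proved that $\kappa$ cannot be dropped in general. Their two AD algebras have $\K_0$ free of infinite rank and $\K_1=\Z(p^\infty)$. They also recall the question of what happens for AHD algebras, which their example leaves open when the torsion is bounded.

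\begin{definition}
A \emph{$\Kk$-isomorphism} is a graded group isomorphism of total K-theories that commutes with $\rho$ and $\beta$ \cite{ALM}. We say that $\kappa$ is \emph{redundant} for a class of algebras if any two members admitting an ordered scaled $\Kk$-isomorphism are isomorphic. We say that \emph{the reductions suffice} if this holds whenever the $\Kk$-isomorphism also commutes with all reductions.
\end{definition}

Let $G$ and $H$ be countable abelian groups with $G$ torsion free. Denote by $\mathcal A(G,H)$ the class of AD algebras of real rank zero with $\K_0\cong G$ and $\K_1\cong H$ as abstract groups. Write $H\{p\}$ for the $p$-primary torsion subgroup of $H$. Our first result is the following.

\begin{theorem}\label{thm:AD}
The maps $\kappa$ are redundant for $\mathcal A(G,H)$ if and only if, for every prime $p$, either $G/pG$ is finite or $H\{p\}$ is bounded. If this condition fails, then $\mathcal A(G,H)$ contains continuum many pairwise non-isomorphic unital algebras, any two of which admit an ordered scaled $\Kk$-isomorphism.
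\end{theorem}

Thus boundedness of the torsion subgroup is not the dividing line. For example, $\kappa$ is redundant if $\K_1=\bigoplus_p\Z_p$, or if $\K_0$ has finite rank. On the other hand, it can be necessary when $\K_1=\bigoplus_r\Z_{p^r}$, which has no nonzero divisible subgroup.

In the example of \cite{ALM}, either half of the maps $\kappa$ determines the other half. The next result gives examples in which all reductions are retained. Let $u_r(H\{p\})$ be the number of cyclic summands of order $p^r$ in a basic subgroup of $H\{p\}$.

\begin{theorem}\label{thm:red}
The reductions suffice for $\mathcal A(G,H)$ if and only if, for every prime $p$, one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G/pG$ is finite;
\item $u_r(H\{p\})=0$ for all large $r$;
\item $u_r(H\{p\})$ is finite for all $r$.
\end{enumerate}
Otherwise the family in Theorem \ref{thm:AD} can be chosen so that the $\Kk$-isomorphisms commute with all reductions.
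\end{theorem}

We turn to AHD algebras. A $p$-group is \emph{homogeneous} if it is a free $\Z_{p^e}$-module for some $e$.

\begin{theorem}\label{thm:AHD}
Let $T_0,T_1$ be countable abelian torsion groups. The maps $\kappa$ are redundant for the AHD algebras of real rank zero with $\tor\K_j\cong T_j$ $(j=0,1)$ if and only if, for every prime $p$, the groups $T_0\{p\}$ and $T_1\{p\}$ are bounded and satisfy one of the following:
\begin{enumerate}[label=\textup{(\roman*)}]
\item one of them is finite;
\item both are homogeneous;
\item one is homogeneous, and its exponent annihilates the other.
\end{enumerate}
If this condition fails, there are counterexamples among unital AH algebras.
\end{theorem}

In particular, $\kappa$ is redundant for the AHD algebras of real rank zero with $n\cdot\tor\K_*=0$ if and only if $n$ is square-free. Note that Theorem \ref{thm:AHD}, unlike Theorem \ref{thm:AD}, prescribes only the torsion subgroups.

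The maps $\kappa_{p^a,p^b}$ with $|a-b|=1$ generate all coefficient transformations between powers of $p$. Each of them is needed. Let $v_p$ denote the $p$-adic valuation.

\begin{theorem}\label{thm:single}
Let $p$ be a prime, $j\in\{0,1\}$, and $a,b\ge1$ with $|a-b|=1$. There are two non-isomorphic unital AH algebras of real rank zero, with $p^{\max(a,b)}\tor\K_*=0$, and an ordered scaled $\Kk$-isomorphism between them that commutes with every $\kappa^i_{m,n}$ except those with $(i,v_p(m),v_p(n))=(j,a,b)$.
\end{theorem}

We outline the proofs. Redundancy is proved by correcting a given $\Kk$-isomorphism one prime at a time, extending the single-coefficient reduction of \cite{Ei96}. The counterexamples are modelled on the continuous fields of \cite{DE99}, with several points at infinity. We twist the gluing maps by classes that can be removed by a shear at each coefficient, but not coherently. This use of shears comes from \cite{ALM}, as does the algebraic example behind Lemma \ref{lem:ALM}. To prescribe $G$ and $H$, we place the field between a smallest ideal and a simple quotient, which absorb the rest of the two groups. The AH algebras are distinguished by ideal-preserving K\"unneth splittings, an invariant used in \cite{Ei97}.

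Section 2 contains preliminaries, and Section 3 proves the redundancy statements. Sections 4 and 5 construct the AD and the AH algebras. Section 6 gives the twists and completes the proofs.

\section{Preliminaries}

\subsection{Terminologies}
A \emph{block} is a matrix algebra over a dimension drop interval $\widetilde{\mathbb I}_n$, or an algebra $PM_k(C(Y))P$ with $Y$ a finite connected CW complex. An \emph{AHD algebra} is a sequential inductive limit of finite direct sums of blocks, with $\dim Y$ uniformly bounded. It is an \emph{AH algebra} if no dimension drop intervals are used. It is an \emph{AD algebra} if each $Y$ is a point, an interval or a circle.

For an abelian group $G$ we put $G[n]=\{g:ng=0\}$, $G/n=G/nG$ and $D(G)=G\otimes\Q/\Z$. We write $\N=\{1,2,\dots\}$ and $x_+=\max(x,0)$.

\subsection{The total K-theory}
We refer to \cite{Sch,DL96} for the following facts. The group $\K_j(A;\Z_n)$ is annihilated by $n$, and there is a natural exact sequence
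\begin{equation}\label{eq:kun}
0\to\K_j(A)/n\xrightarrow{\rho}\K_j(A;\Z_n)\xrightarrow{\beta}\K_{j+1}(A)[n]\to0 .
\end{equation}
The operations satisfy $\kappa_{n,n}=\mathrm{id}$ and
\begin{equation}\label{eq:rel}
\kappa_{m,n}\rho_n=\tfrac{m}{(m,n)}\rho_m,\qquad
\beta_m\kappa_{m,n}=\tfrac{n}{(m,n)}\beta_n,\qquad
\kappa_{k,m}\kappa_{m,n}=\tfrac{m(k,n)}{(k,m)(m,n)}\kappa_{k,n}.
\end{equation}
The inclusions identify $\K_j(A;\Z_n)$ with $\bigoplus_p\K_j(A;\Z_{p^{v_p(n)}})$. Hence graded maps need only be defined at prime powers. The extension to all coefficients commutes with $\rho$ and $\beta$ if the given maps do. It commutes with $\kappa_{m,n}$ if the given maps commute with $\kappa_{p^{v_p(m)},p^{v_p(n)}}$ for all $p$.

If $A$ is an AD algebra, then $\K_0(A)$ is torsion free and $\K_1(A;\Z_n)=\K_1(A)/n$. Let $M(A)$ be the limit of the groups $\K_0(A;\Z_n)$ along the inclusions. There is an exact sequence
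$$
0\to D(\K_0(A))\to M(A)\to\tor\K_1(A)\to0 .
$$
By \eqref{eq:kun} and \eqref{eq:rel}, $\K_0(A;\Z_n)=M(A)[n]$, and $\kappa_{n,mn}$ is multiplication by $m$. So a $\Lambda$-morphism between AD algebras amounts to a homomorphism of $\K_*$-groups and a compatible homomorphism of the groups $M$.

The next lemma is a form of the K-purity in \cite[Proposition 4.4]{DE98}.

\begin{lemma}\label{lem:ideals}
Let $A=\varinjlim A_k$ be an AHD algebra of real rank zero and $I$ an ideal. Let $I_k$ be the sum of the blocks of $A_k$ that are mapped into $I$. Then $I=\varinjlim I_k$. If $F$ is a functor to abelian groups that preserves finite direct sums and inductive limits, then $F(I)$ is a pure subgroup of $F(A)$ with quotient $F(A/I)$. The map $I\mapsto F(I)$ preserves finite sums and intersections.
\end{lemma}

\begin{proof}
A nonzero projection in a block is full, so $I_k$ is mapped into $I_{k+1}$. The ideal $I$ is generated by projections. Each of them is equivalent to the image of a projection in some $A_k$, and that projection lies in $I_k$. Thus $I=\varinjlim I_k$. The remaining statements hold for sums of blocks in $A_k$, and pass to the limit.
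\end{proof}

The lemma applies to $\K_j$ and $\K_j(-;\Z_n)$, to their torsion subgroups, and to kernels, images and cokernels of natural maps between these. We use it without further comment.

A graded map that is positive on $\K_0$ is positive precisely when it maps each $\uK(I_e)$ into the total K-theory of the ideal determined by the image of $[e]$. In particular, an ordered $\Kk$-isomorphism induces a bijection $I\mapsto I'$ of ideals, and it maps $\uK(I)$ onto $\uK(I')$.

\subsection{Classification, existence and range}

\begin{theorem}[{\cite[Theorem 9.1 and Corollary 9.2]{DG}}]\label{thm:DG}
Two AHD algebras of real rank zero that admit an ordered scaled $\Lambda$-isomorphism are isomorphic. Every positive unit-preserving $\Lambda$-morphism between unital AD algebras of real rank zero is induced by a unital $*$-homomorphism.
\end{theorem}

A sequential inductive limit of AD algebras of real rank zero is again such an algebra \cite{DL94}.

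\begin{theorem}[{Elliott \cite[Section 5]{El90}, \cite[Section 8]{El93}; see also \cite[Theorem 5.4]{ET}}]\label{thm:range}
Let $G\oplus H$ be a countable, weakly unperforated, graded ordered group with Riesz interpolation. Suppose that $G$ is a dimension group with order unit $u$. Then $(G\oplus H,u)$ is the ordered $\K_*$-group, with the class of the unit, of a unital AD algebra of real rank zero.
\end{theorem}

Here \emph{graded} means that the cone has the form $\{(g,h):g\ge0,\ h\in H(g)\}$ for subgroups $H(g)\subset H$. Weak unperforation holds if $G$ is unperforated and each $H(g)=H(ng)$, $n\in\N$, is pure in $H$. The unit is prescribed by passing to a corner.

\begin{theorem}[{Eilers \cite[Proposition 4.1]{Ei97}}]\label{thm:split}
If an AD algebra $A$ of real rank zero has finitely many ideals, then $M(A)\to\tor\K_1(A)$ has a splitting that maps $\tor\K_1(I)$ into $M(I)$ for every ideal $I$.
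\end{theorem}

\subsection{Primary groups}
For a $p$-group $T$, let $V_r(T)$ be the image of $T[p^r]$ in $V(T)=T/pT$. Then $u_r(T)=\dim V_r(T)/V_{r-1}(T)$. The group theory we use can be found in \cite{Fu}.

\begin{lemma}\label{lem:groups}
Let $T$ be a countable abelian torsion group.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $T\{p\}$ is unbounded, then $T$ has a pure subgroup $S$ with $T/S\cong\Z(p^\infty)$.
\item If $u_a(T\{p\})$ is infinite and $u_r(T\{p\})\neq0$ for infinitely many $r$, then $T$ has a direct summand $L=\Z_{p^a}^{(\N)}\oplus\bigoplus_i\Z_{p^{k_i}}$ with $a<k_1<k_2<\cdots$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $T$ is a $p$-group.

(i) If a basic subgroup is proper, then it is pure and the quotient is nonzero and divisible. We project onto a summand $\Z(p^\infty)$ of the quotient. Otherwise $T$ is an unbounded direct sum of cyclic groups, and we send each generator of order $p^k$ to $p^{-k}$. Every element of $\Z(p^\infty)$ then lifts to an element of the same order, so the kernel is pure.

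(ii) We may assume that $T$ is reduced. Its first Ulm factor is $\bigoplus_r\Z_{p^r}^{(u_r)}$, which we write as $L\oplus L'$ with $L'$ unbounded. By Zippin's theorem there is a countable reduced $p$-group $T'$ with first Ulm factor $L'$ and the same higher Ulm factors as $T$. By Ulm's theorem, $T\cong L\oplus T'$.
\end{proof}

\section{On the redundancy of $\kappa$}

Let $A=\varinjlim A_k$ and $B$ be AHD algebras of real rank zero. Let $\Theta:\uK(A)\to\uK(B)$ be an ordered scaled $\Kk$-isomorphism, and let $\theta$ be its restriction to $\K_*$. Fix a prime $p$ and a parity $j$, and put
$$
G=\K_j(A),\qquad U=G\{p\},\qquad T=\K_{j+1}(A)\{p\},\qquad N_r=\K_j(A;\Z_{p^r}).
$$
We write $T(I)$, $N_r(I)$, and so on, for the same groups of other algebras, and use primes for $B$. In this section $\kappa_{s,r}$ abbreviates $\kappa_{p^s,p^r}$, and $\Theta_r$ is the restriction of $\Theta$ to $N_r$.

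A \emph{coherent family} is a sequence of homomorphisms $\Gamma_r:N_r\to N_r'$ which, together with $\theta$, commutes with $\rho$, $\beta$ and $\kappa$, and satisfies $\Gamma_r(N_r(I))\subset N'_r(I')$ for all ideals $I$.

\begin{lemma}\label{lem:gen}
Let $C$ be a $C^*$-algebra with $T(C)$ finite, and let $\vartheta:\K_*(C)\to\K_*(B)$ be a graded homomorphism. Fix a basis of $T(C)$. For each basis element $t$, of order $p^a$, choose $\tilde t\in N_a(C)$ and $\tilde t'\in N_a'$ with $\beta\tilde t=t$ and $\beta\tilde t'=\vartheta t$. Then there are unique maps $N_r(C)\to N_r'$ which, together with $\vartheta$, commute with $\rho,\beta,\kappa$ and send each $\tilde t$ to $\tilde t'$.
\end{lemma}

\begin{proof}
The element $\kappa_{r,a}\tilde t$ is annihilated by $p^{\min(a,r)}$, and $\beta$ maps it to a generator of $\langle t\rangle[p^r]$. So $N_r(C)$ is the direct sum of $\K_j(C)/p^r$ and the cyclic groups $\langle\kappa_{r,a}\tilde t\rangle$ of order $p^{\min(a,r)}$. Send $\rho g$ to $\rho\vartheta g$ and $\kappa_{r,a}\tilde t$ to $\kappa_{r,a}\tilde t'$, and use \eqref{eq:rel}.
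\end{proof}

\begin{proposition}\label{prop:coherent}
A coherent family exists in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $T$ is finite;
\item $T$ is a free $\Z_{p^e}$-module;
\item $p^eT=0$ and $G/p^e$ is a free $\Z_{p^e}$-module;
\item $T$ is bounded and $U$ is finite;
\item $G/p$ is finite;
\item $U=0$, $\Theta$ commutes with the reductions, and $u_r(T)$ is either zero for all large $r$ or finite for all $r$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The groups $T(I)$ form a finite distributive lattice of pure subgroups of $T$. For each nonzero join-irreducible member $J$, choose a complement $W_J$ in $J$ of the largest member properly contained in $J$. By induction on the lattice, $T(I)=\bigoplus_{J\subset T(I)}W_J$. Hence $T$ has a basis such that each $T(I)$ is spanned by a subset of it.

Choose lifts $\tilde t$, put $\tilde t'=\Theta_a\tilde t$, and apply Lemma \ref{lem:gen} to obtain $(\Gamma_r)$. If a basis element $t$ lies in $T(I)$, it has a lift $t_I=\tilde t+\rho g\in N_a(I)$, and
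$$
\Gamma_r\kappa_{r,a}t_I=\kappa_{r,a}\Theta_at_I\in N_r'(I').
$$
These elements $\kappa_{r,a}t_I$, together with $\rho G(I)$, generate $N_r(I)$. So the family is coherent.

(b), (c) Put $\Gamma_e=\Theta_e$. For $r>e$ we have $N_r=\rho G+\kappa_{r,e}N_e$, since $p^eT=0$. Define
$$
\Gamma_r(\rho g+\kappa_{r,e}x)=\rho\theta g+\kappa_{r,e}\Theta_ex .
$$
If $\rho g+\kappa_{r,e}x=0$, then $\beta x=0$, so $x=\rho g_1$ with $g+p^{r-e}g_1\in p^rG$. The right side then vanishes as well, so $\Gamma_r$ is well defined. By \eqref{eq:rel} these maps commute with the operations at levels $\ge e$. They preserve ideals because $N_r(I)=\rho G(I)+\kappa_{r,e}N_e(I)$.

Now let $r<e$. In case (b), the sequence \eqref{eq:kun} for $p^e$ splits, and $\kappa_{r,e}$ induces an isomorphism $N_e/p^r\cong N_r$. In case (c), multiplication by $p^{e-r}$ is an isomorphism $G/p^r\to(G/p^e)[p^r]$, so $\kappa_{e,r}$ is an isomorphism $N_r\cong N_e[p^r]$. The same holds for every ideal, since pure subgroups of free $\Z_{p^e}$-modules are free. Under these identifications, the maps $\kappa$ are induced by the identity of $N_e$ and by multiplication by powers of $p$. So we let $\Gamma_r$ be the map induced by $\Theta_e$.

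(d), (e) Put $F=U$ in case (d) and $F=G$ in case (e). Then $\rho F\subset N_r$ is finite. Let $\bar N_r=N_r/\rho F$. There is a coherent family $\bar\Gamma_r:\bar N_r\to\bar N_r'$. In case (e) it is given by $\theta$, since $\bar N_r=T[p^r]$. In case (d), $\bar N_r$ is an extension of $T[p^r]$ by $(G/U)/p^r$. As $G/U$ has no $p$-torsion, the proof of (c) applies to the groups $\bar N_r$.

Let $\phi_k$ denote the maps induced by $A_k\to A$. In each block of $A_k$, choose a basis of its group $T$ and lifts $\tilde t$. If the image of the block generates the ideal $J$, choose $\tilde t'\in N_a'(J')$ representing $\bar\Gamma_a\phi_k\tilde t$. Lemma \ref{lem:gen}, with $\vartheta=\theta\phi_k$, gives maps $\Gamma^{(k)}_r:N_r(A_k)\to N_r'$. They lift $\bar\Gamma_r\phi_k$, and they map $N_r(I_k)$ into $N'_r(I')$ for every ideal $I$.

Fix a free ultrafilter $\omega$ on $\N$. For $x\in N_r$, choose a preimage at some stage and let $x_k\in N_r(A_k)$ be its later images. All the elements $\Gamma_r^{(k)}x_k$ lie in one coset of the finite group $\rho F'$. So we may define $\Gamma_rx=\lim_\omega\Gamma_r^{(k)}x_k$. Two choices of $(x_k)$ agree eventually. Each required relation holds for all large $k$, and hence in the limit.

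(f) Since $U=0$, the inclusions identify $N_r$ with $M_p[p^r]$, where $M_p=\varinjlim N_r$. The hypothesis on $\Theta$ reads $\Theta_r(py)=p\Theta_{r+1}(y)$ for $y\in N_{r+1}$. Put $\delta_r=\Theta_{r+1}|_{N_r}-\Theta_r$. This map preserves ideals, takes values in $\ker\beta\subset M_p'$, and vanishes on $\rho G$ and on $pN_{r+1}$. It therefore factors through $V_r=V_r(T)=T[p^r]/pT[p^{r+1}]$.

For all $r\ge r_0$, say, there is a retraction $\pi_r:V=V(T)\to V_r$ with $\pi_r(V(I))\subset V_r(I)$ for all $I$. If $V_r=V$, take the identity. If $V_r$ is finite, choose retractions $V(A_k)\to V_r(A_k)$ block by block and take their limit along $\omega$ as above.

Composing $M_p\to T\to V$ with $\delta_r\pi_r$ gives an ideal-preserving extension $\tilde\delta_r:M_p\to\ker\beta$ of $\delta_r$, which vanishes on the image of $\rho$. The maps
$$
\Theta_r-\sum_{r_0\le s<r}\tilde\delta_s:N_r\to M_p'\qquad(r\ge r_0)
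$$
extend one another. Their union restricts to a coherent family.
\end{proof}

\begin{corollary}\label{cor:iso}
If one of \textup{(a)--(f)} holds for each $p$ and each $j$, then $A\cong B$.
\end{corollary}

\begin{proof}
The coherent families and $\theta$ form a $\Lambda$-morphism. By the five lemma it maps each $\uK(I)$ bijectively onto $\uK(I')$. So it is an ordered scaled $\Lambda$-isomorphism, and Theorem \ref{thm:DG} applies.
\end{proof}

\section{Construction of the AD algebras}

\subsection{The ordered K-groups}
Fix a prime $p$ and let $R=\Z_{(p)}$ be the localization of $\Z$ at $p$. Choose algebraically independent positive real numbers $f_1,f_2,\dots$, and put $P=\bigoplus_lRf_l\subset\R$. If $\mu P=P$ for some $\mu\in\R$, then $\mu\in R^\times$. Indeed, $\mu f_1$ and $\mu f_2$ are linear forms in the $f_l$, and algebraic independence forces $\mu\in R$. The same applies to $\mu^{-1}$.

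\begin{definition}
An \emph{AD datum} consists of a set $\Omega$, equal to $\{1\}$ or $\N$, together with:
\begin{itemize}
\item nonzero $R$-submodules $P_i\subset P$ for $i\in\Omega$;
\item pairwise non-isomorphic countable $p$-groups $L_i$ for $i\in\Omega$;
\item a countable $p$-group $L_\infty$ and homomorphisms $\tau_i:L_i\to L_\infty$.
\end{itemize}
Let $\alpha_i:D(P_i)\to D(P)$ be induced by the inclusion. A \emph{twist} is a family $d=(d_i)$ of homomorphisms $d_i:L_i\to D(P)$.
\end{definition}

Define
\begin{align*}
X&=\Bigl\{((a_i),(b_m))\in\bigoplus_{i\in\Omega}P_i\times\prod_{m\in\N}P:\ b_m=\sum_ia_i\text{ for large }m\Bigr\},\\
L&=\Bigl\{((t_i),(y_m))\in\bigoplus_{i\in\Omega}L_i\times\prod_{m\in\N}L_\infty:\ y_m=\sum_i\tau_it_i\text{ for large }m\Bigr\}.
\end{align*}
The group $D(X)$ has the same description, with the condition $b_m=\sum_i\alpha_ia_i$. We call the indices $i$ \emph{sources} and the indices $m$ \emph{sinks}, and regard the two sets as disjoint.

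Let $\mathcal V_k$ consist of the sources $i\le k$ and the sinks $m\le k$. For a sink $m\in\mathcal V_k$, let $X_{k,m}\cong P$ consist of the elements supported at $m$. For a source $i\in\mathcal V_k$, let $X_{k,i}\cong P_i$ consist of the elements that vanish at all other sources, and have $b_m=0$ for $m\le k$ and $b_m=a_i$ for $m>k$. Define $L_{k,v}$ in the same way. For $W\subset\mathcal V_k$, put $X_{k,W}=\bigoplus_{v\in W}X_{k,v}$ and $L_{k,W}=\bigoplus_{v\in W}L_{k,v}$. These are direct summands of $X$ and $L$. For $W=\mathcal V_k$ they increase with $k$ and exhaust $X$ and $L$.

For the rest of this section, let $G$ and $H$ be as in the introduction, and assume:
\begin{equation}\label{eq:assume}
G/p\text{ is infinite, and }\tor H\text{ has a pure subgroup }S\text{ with }(\tor H)/S=L .
\end{equation}

\begin{lemma}
There are pure subgroups $G_\bot\subset G_\top\subset G$ such that $G_\top/G_\bot\cong X$, and both $G_\bot$ and $G/G_\top$ have rank at least two.
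\end{lemma}

\begin{proof}
Choose $g_{-1},g_0,g_1,\dots\in G$ that are linearly independent modulo $pG$. Let $F$ be the free group spanned by $g_1,g_2,\dots$, and let $G_\top$ be its purification in $G$. The quotient $G_\top/F$ has no $p$-torsion, so $G_\top\subset F\otimes R$. Choose a surjection $F\to X$ that kills $g_1$ and $g_2$. It extends to $G_\top$ because $X$ is an $R$-module. Let $G_\bot$ be the kernel.
\end{proof}

Fix embeddings $\sigma_\bot:G_\bot\to\R$ and $\sigma:G/G_\top\to\R$. Their ranges are dense. Fix $u\in G$ with $\sigma(u)>0$. Let $G_{k,W}\subset G_\top$ and $H_{k,W}\subset\tor H$ be the preimages of $X_{k,W}$ and $L_{k,W}$. They are pure in $G$ and $H$. The \emph{$k$-th cone} in $G\oplus H$ consists of $0$ and the pairs $(g,h)$ that satisfy one of the following:
\begin{itemize}
\item $\sigma(g)>0$;
\item $(g,h)\in G_{k,W}\oplus H_{k,W}$ for some nonempty $W\subset\mathcal V_k$, and the component of $g$ in $X_{k,v}\subset\R$ is strictly positive for every $v\in W$;
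\item $(g,h)\in G_\bot\oplus S$ and $\sigma_\bot(g)>0$.
\end{itemize}

\begin{lemma}
There is a unital AD algebra $C_k$ of real rank zero with $\K_*(C_k)=G\oplus H$, ordered by the $k$-th cone, and with $[1]=u$. Its nonzero proper ideals are the ideals $I_{k,W}$, $W\subset\mathcal V_k$, with $\K_*(I_{k,W})=G_{k,W}\oplus H_{k,W}$. We may identify
$$
M(C_k)=D(G)\oplus\tor H,\qquad M(I_{k,W})=D(G_{k,W})\oplus H_{k,W}.
$$
\end{lemma}

\begin{proof}
A group with cone $\{0\}\cup\{x:\varphi(x)>0\}$, where $\varphi$ is a real functional with dense range, is directed and has interpolation. The same is true of finite direct sums of such groups.

Next, consider a lexicographic extension of an interpolation group by a directed interpolation group. It has interpolation, by the following standard argument. Given $x_1,x_2\le y_1,y_2$, interpolate their images in the quotient by a coset $c$. Choose an element of $c$ above those $x_i$, and below those $y_j$, that lie in $c$. This is possible by interpolation or directedness in the subgroup, and the remaining inequalities are automatic.

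The $k$-th order is obtained by two such extensions from the three layers $G_\bot\oplus S$, $\bigoplus_v(X_{k,v}\oplus L_{k,v})$, and the remaining quotient ordered by $\sigma$. So $G\oplus H$ has interpolation, and so does $G$. Purity gives unperforation of $G$ and weak unperforation of $G\oplus H$. The nonzero proper order ideals of $G$ are the groups $G_{k,W}$. Now apply Theorems \ref{thm:range} and \ref{thm:split}.
\end{proof}

\subsection{The algebras}
Since $D(G_\bot)$ is divisible, the map $D(G_\top)\to D(X)$ has a splitting $\varsigma$. It maps $D(X_{k,W})$ into $D(G_{k,W})$. For $t\in\tor H$, let $((t_i),(y_m))$ be its image in $L$. Given a twist $d$, put $d(t)=\sum_id_i(t_i)$. Let $\varepsilon_k(t)$ be the image under $\varsigma$ of the element of $D(X)$ whose only nonzero coordinate is $b_{k+1}=d(t)$.

The identity of $G\oplus H$ and the map
$$
M(C_k)\to M(C_{k+1}),\qquad(x,t)\mapsto(x+\varepsilon_k(t),t),
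$$
form a $\Lambda$-morphism, which we claim is positive. A positive element of $G$ that generates $I_{k,W}$ remains positive at stage $k+1$ and generates $I_{k+1,W'}$. Here $W'$ is $W$ together with the sink $k+1$ if $W$ contains a source, and $W'=W$ otherwise. In both cases $H_{k,W}\subset H_{k+1,W'}$ and $\varepsilon_k(H_{k,W})\subset D(G_{k+1,W'})$. Order units remain order units. This proves the claim.

By Theorem \ref{thm:DG}, the morphism is induced by a unital $*$-homomorphism $C_k\to C_{k+1}$. Put
$$
E(d)=\varinjlim C_k .
$$
This is a unital algebra in $\mathcal A(G,H)$.

\subsection{Shears and coherent conjugacy}

\begin{proposition}\label{prop:ADshear}
Suppose that for every $r$ there are homomorphisms $h_i^r:L_i[p^r]\to D(P_i)$ and $h^r_\infty:L_\infty[p^r]\to D(P)$ with
$$
d_i=\alpha_ih^r_i-h^r_\infty\tau_i\quad\text{on }L_i[p^r]\qquad(i\in\Omega).
$$
Then there is an ordered scaled $\Kk$-isomorphism from $E(d)$ to $E(0)$. It commutes with the reductions if $h_v^r(pt)=ph_v^{r+1}(t)$ for all $r$, all $v\in\Omega\cup\{\infty\}$ and all $t\in L_v[p^{r+1}]$.
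\end{proposition}

\begin{proof}
Let $n\ge2$ and $r=v_p(n)$, with $h_v^0=0$. For $t\in H[n]$, consider the family
$$
a_i=h_i^r(t_i),\qquad
b_m=\begin{cases}h^r_\infty(y_m),&m\le k,\\ h^r_\infty(y_m)+d(t),&m>k.\end{cases}
$$
Whenever $m>k$ and $y_m=\sum_i\tau_it_i$, the hypothesis gives $b_m=\sum_i\alpha_ia_i$. So this family lies in $D(X)$, and it lies in $D(X_{k,W})$ if $t\in H_{k,W}$. Let $\eta_k(t)$ be its image under $\varsigma$.

The shear $(x,t)\mapsto(x+\eta_k(t),t)$ of $M(C_k)[n]$ commutes with $\rho$ and $\beta$, and preserves every ideal. Since $\eta_k=\varepsilon_k+\eta_{k+1}$, these shears intertwine the connecting maps for $d$ with those for $0$. Take the identity on $\K_*$ and on $\K_1(-;\Z_n)$, and pass to the limit. The last statement follows from the formula for $\eta_k$, because $\kappa_{n,mn}$ is multiplication by $m$.
\end{proof}

\begin{proposition}\label{prop:ADobs}
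Suppose that $E(d)\cong E(d')$. Then there are $\lambda\in R^\times$, automorphisms $\nu_i$ of $L_i$, and homomorphisms $h_i:L_i\to D(P_i)$ and $g_m:L_\infty\to D(P)$ such that, for each $i$ and each $t\in L_i$,
\begin{equation}\label{eq:ADobs}
\lambda d_i(t)-d_i'(\nu_it)=\alpha_ih_i(t)-g_m(\tau_it)\qquad\text{for all large }m.
\end{equation}
\end{proposition}

\begin{proof}
The algebra $E(d)$ has a smallest nonzero ideal $\varinjlim I_{k,\emptyset}$ and a largest proper ideal $\varinjlim I_{k,\mathcal V_k}$. Let $Q$ be the quotient of the second by the first. Then $\K_0(Q)=X$ with the coordinatewise order.

Each sink gives a simple direct summand of $X$, and the quotient of $X$ by all the sinks is $\bigoplus_iP_i$. So the simple quotients $Q_v$ of $Q$ correspond to the sources and the sinks, and only the sinks give direct summands. By construction,
$$
M(Q_i)=D(P_i)\oplus L_i,\qquad M(Q_m)=D(P)\oplus L_\infty .
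$$
If an element of $M(Q)$ has images $(x_i,t_i)$ at the sources, then its image at every large sink is
\begin{equation}\label{eq:tail}
\Bigl(\sum_i(\alpha_ix_i+d_it_i),\ \sum_i\tau_it_i\Bigr).
\end{equation}

An isomorphism $E(d)\to E(d')$ therefore permutes the sinks and permutes the sources. It fixes each source, since the groups $\K_1(Q_i)=L_i$ are pairwise non-isomorphic. An order isomorphism between subgroups of $\R$ is multiplication by a positive number. So the induced maps on $\K_0(Q_i)$ and $\K_0(Q_m)$ are multiplications by numbers $\lambda_i$ and $\mu_m$, and $\mu_m\in R^\times$. Apply the isomorphism to a nonzero element of $X_{k,i}$. We obtain $\mu_m=\lambda_i$ for large $m$. Hence all $\lambda_i$ are equal to one number $\lambda\in R^\times$.

The induced map on $M(Q_i)$ has the form $(x,t)\mapsto(\lambda x+h_it,\nu_it)$. For large $m$, the first component of the map on $M(Q_m)$ has the form $(x,y)\mapsto\lambda x+g_my$. Take an element of $M(Q)$ with image $(0,t)$ at $i$ and zero at the other sources. Applying \eqref{eq:tail} to it and to its image gives \eqref{eq:ADobs}.
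\end{proof}

\section{Construction of the AH algebras}

\subsection{The spaces}
Fix $q\in\{3,4\}$. K-theory indices are read modulo $2$. For a class $d\in\Ext(T,G)$, let $d_n:T[n]\to G/n$ be the connecting map. It sends $t$ to $n\tilde t$, where $\tilde t$ is a lift of $t$ to the extension.

For a finitely generated group $G$, let $Y^q(G)$ be a wedge of spheres $S^q$ and Moore spaces $S^{q-1}\cup e^q$ whose reduced cellular cochain complex is a free resolution of $G$. For $T$ finite, put $Y(G,T)=Y^q(G)\vee Y^{q+1}(T)$. Its reduced K-groups are $G$ in degree $q$ and $T$ in degree $q+1$, and
$$
\widetilde\K^q(Y(G,T);\Z_n)=G/n\oplus T[n].
$$
The operations respect the wedge decomposition.

Let $\alpha:G\to G'$, $\tau:T\to T'$ and $d\in\Ext(T,G')$ be given. Cochain maps between wedges of the above kind are induced by cellular maps. So there is a wedge of two maps, $f:Y(G',T')\to Y(G,T)$, that induces $\alpha$ and $\tau$.

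Represent $d$ by a homomorphism from the $q$-cochains of $Y^{q+1}(T)$ to the $q$-cochains of $Y^q(G')$. It defines a map
$$
f_d:\ Y(G',T')\to Y^q(G')\to\bigvee S^q\to Y^{q+1}(T)\subset Y(G,T),
$$
where the second arrow collapses the $(q-1)$-skeleton. The map $f_d$ induces zero on $\widetilde\K^*$ and on $\widetilde\K^{q+1}(-;\Z_n)$. On $\widetilde\K^q(-;\Z_n)$, which is computed by cellular cochains, it induces $(x,t)\mapsto(d_nt,0)$.

\subsection{The algebras}

\begin{definition}
An \emph{AH datum} consists of finite nonempty sets $\Omega$ of \emph{sources} and $\Omega'$ of \emph{sink types}, together with:
\begin{itemize}
\item a countable group $G_v$ and a countable $p$-group $T_v$ for each $v\in\Omega\sqcup\Omega'$;
\item homomorphisms $\alpha_{wi}:G_i\to G_w$ and $\tau_{wi}:T_i\to T_w$ for $i\in\Omega$ and $w\in\Omega'$;
\item one more index $o$, with countable torsion groups $G_o$ and $T_o$.
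\end{itemize}
A \emph{twist} is a family $d$ of classes $d_{wi}\in\Ext(T_i,G_w)$.
\end{definition}

The index $o$ serves only to adjust the torsion subgroups. For each source, choose increasing, exhausting sequences of finitely generated subgroups $G_{i,k}$ and $T_{i,k}$. Fix homomorphisms $c_{i,k}:T_{i,k}\to T_o$, which are zero unless stated otherwise. Then choose such sequences for the sink types and for $o$, large enough for the labels below to be defined. This is possible because $\Ext(T_{i,k},-)$ commutes with direct limits.

The vertices at stage $k$ are $o$, the sources, and the \emph{sinks} $(w,m)$ with $w\in\Omega'$ and $m<k$. The sink $(w,m)$ carries the groups of $w$. The edges from stage $k$ to stage $k+1$ carry labels $(\alpha,\tau,d)$, as follows:
\begin{itemize}
\item each vertex is joined to itself, with the two inclusions and $d=0$;
\item each source $i$ is joined to each new sink $(w,k)$, with the restriction of $(\alpha_{wi},\tau_{wi},d_{wi})$;
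\item each source $i$ is joined to $o$, with the label $(0,c_{i,k},0)$.
\end{itemize}
Let $A_k=\bigoplus_vM_{n_{v,k}}(C(Y(G_{v,k},T_{v,k})))$. Along each edge we use the homomorphism
$$
a\mapsto\operatorname{diag}\bigl(a\circ f,\ a\circ f_d,\ a(y_1),\dots,a(y_l)\bigr),\qquad k!\mid l+2 .
$$
The sizes $n_{v,k+1}$ are chosen to make $A_k\to A_{k+1}$ unital. Call the limit $F(d)$. We construct $F(d)$ and $F(0)$ simultaneously, with the same spaces and the same points $y_s$.

As in Goodearl's construction \cite{Go}, the points are chosen to give real rank zero. Choose a dense sequence of self-adjoint elements at each stage. At step $k$, consider the images in $A_k$ of the first $k$ terms of the first $k$ sequences, in both systems. If a component $a$ of one of these, of size $n$, is not invertible, include $2n$ times a point at which $a$ is singular. Along each edge, the image of $a$ is then unitarily equivalent to $\operatorname{diag}(b,0,c)$, where $b$ and $0$ have size $2n$ and $c$ is constant. The matrix $\left(\begin{smallmatrix}b&\epsilon\\ \epsilon&0\end{smallmatrix}\right)$ is invertible for every $\epsilon>0$. So the images in $A_{k+1}$ of the chosen elements are limits of invertible self-adjoint elements. Hence $F(d)$ and $F(0)$ are unital AH algebras of real rank zero.

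The ranks contribute a rational vector space to $\K_0$, and nothing to the groups with finite coefficients. The scaled ordered group $\K_*(F(d))$, the groups $\K_{q+1}(F(d);\Z_n)$, and the subgroups of these that come from ideals do not depend on $d$. If all $c_{i,k}$ vanish, then
\begin{equation}\label{eq:tors}
\tor\K_q\cong G_o\oplus\bigoplus_{i}\tor G_i\oplus\bigoplus_w(\tor G_w)^{(\N)},\qquad
\tor\K_{q+1}\cong T_o\oplus\bigoplus_iT_i\oplus\bigoplus_wT_w^{(\N)} .
\end{equation}
The first formula holds for any choice of the $c_{i,k}$.

Each source or sink $v$ defines a quotient $Q_v$ of $F(d)$, with $\K_q(Q_v;\Z_n)=G_v/n\oplus T_v[n]$. Thus $t\in\K_{q+1}(F(d))[n]$ has coordinates $t_v\in T_v[n]$, and $t_{(w,m)}=\sum_i\tau_{wi}t_i$ for large $m$. Passing to the limit, we find that $\K_q(F(d);\Z_n)$ is the group of pairs $(x,t)$ with $t\in\K_{q+1}(F(d))[n]$, $x\in\prod_vG_v/n$ (the product over all vertices), and
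\begin{equation}\label{eq:AHtail}
x_{(w,m)}=\sum_i\bigl(\alpha_{wi}x_i+(d_{wi})_nt_i\bigr)\qquad\text{for all $w$ and all large }m .
\end{equation}
For a projection $e$ over some $A_k$, the subgroup $\K_q(I_e;\Z_n)$ consists of the pairs such that $t\in\K_{q+1}(I_e)$ and $x_v=0$ at each vertex that cannot be reached from the support of $e$. At such a source or sink, $t_v=0$ as well.

\subsection{Shears and coherent conjugacy}
A \emph{trivialization at level $s$} is a family of homomorphisms $h_v^s:T_v[p^s]\to G_v/p^s$, $v\in\Omega\sqcup\Omega'$, such that
\begin{equation}\label{eq:triv}
(d_{wi})_{p^s}=\alpha_{wi}h_i^s-h_w^s\tau_{wi}\qquad\text{for all }w,i .
\end{equation}
The maps $\kappa$ act on the groups $G/p^s$ and $T[p^s]$ by the formulas \eqref{eq:rel}. So it makes sense to ask whether the $h^s_v$ commute with them.

\begin{proposition}\label{prop:AH}
\begin{enumerate}[label=\textup{(\roman*)}]
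\item Trivializations at all levels give an ordered scaled $\Kk$-isomorphism from $F(d)$ to $F(0)$. It commutes with every $\kappa^{q+1}_{m,n}$. It commutes with $\kappa^q_{m,n}$ whenever the $h_v^s$ commute with $\kappa_{p^{v_p(m)},p^{v_p(n)}}$.
\item If $F(d)\cong F(0)$, then for each source or sink $v$ there are maps $h_v^s:T_v[p^s]\to G_v/p^s$, commuting with all $\kappa$, such that for all $w,i,s$ and $t\in T_i[p^s]$,
$$
(d_{wi})_{p^s}(t)=\alpha_{wi}h_i^s(t)-h^s_{(w,m)}(\tau_{wi}t)\qquad\text{for all large }m .
$$
\end{enumerate}
\end{proposition}

\begin{proof}
(i) On $\K_q(-;\Z_{p^s})$, replace each $x_v$ by $x_v+h_v^s(t_v)$. Here we use $h_w^s$ at the sinks $(w,m)$ and leave $x_o$ unchanged. By \eqref{eq:triv}, this turns condition \eqref{eq:AHtail} for $d$ into the same condition for $0$. The map is bijective, commutes with $\rho$ and $\beta$, and preserves ideals by the description above. Use the identity on $\K_*$ and at all other prime-power coefficients and parities.

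(ii) For $F(0)$, the maps $t\mapsto(0,t)$ split $\beta^q_{p^s}$, commute with $\kappa$ and preserve ideals. So $F(d)$ also has splittings with these properties. They descend to each $Q_v$, where they have the form $t\mapsto(-h_v^s(t),t)$. Apply the splitting to an element with coordinate $t$ at $i$ and zero at the other sources, and use \eqref{eq:AHtail}.
\end{proof}

\section{On the necessity of $\kappa$}

\subsection{AD algebras}
The first lemma is the computation of \cite{ALM}, restricted to a set $Z\subset\N$ of coordinates.

\begin{lemma}\label{lem:ALM}
Let $\alpha$ be the endomorphism of $\Z(p^\infty)^{(\N)}$ that multiplies the $l$-th coordinate by $p^l$. Define $d^Z:\Z(p^\infty)\to\Z(p^\infty)^{(\N)}$ by $d^Z(t)=(1_Z(l)\,p^lt)_l$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The restriction of $d^Z$ to $\Z(p^\infty)[p^r]$ lifts through $\alpha$ for every $r$.
\item If $\lambda d^Z-\nu d^{Z'}$ lifts through $\alpha$ for some $p$-adic units $\lambda,\nu$, then $Z\triangle Z'$ is finite.
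\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take the map with $l$-th coordinate $t$ if $l\in Z$ and $l<r$, and $0$ otherwise. For (ii), let $h$ be a lift. The endomorphism ring of $\Z(p^\infty)$ is the ring of $p$-adic integers, which is torsion free. So the $l$-th coordinate of $h$ is multiplication by $\lambda1_Z(l)-\nu1_{Z'}(l)$. This is a unit for $l\in Z\triangle Z'$. But $h(1/p)$ has finite support.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AD}]
Suppose that the condition holds. For $j=1$, case (a) of Proposition \ref{prop:coherent} applies, since $\K_0$ is torsion free. For $j=0$, case (d) or (e) applies. So $\kappa$ is redundant by Corollary \ref{cor:iso}.

Now suppose that $G/p$ is infinite and $H\{p\}$ is unbounded. Take
$$
\Omega=\{1\},\qquad P_1=\bigoplus_lRp^lf_l,\qquad L_1=\Z(p^\infty),\qquad L_\infty=0 .
$$
Then $L=\Z(p^\infty)$, and \eqref{eq:assume} holds by Lemma \ref{lem:groups}(i). In the given bases, $\alpha_1$ is the map $\alpha$ of Lemma \ref{lem:ALM}.

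By that lemma and Proposition \ref{prop:ADshear}, every $E(d^Z)$ admits an ordered scaled $\Kk$-isomorphism to $E(0)$. By the same lemma and Proposition \ref{prop:ADobs}, $E(d^Z)\cong E(d^{Z'})$ implies that $Z\triangle Z'$ is finite. There are continuum many subsets of $\N$ modulo finite sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:red}]
Sufficiency follows from cases (a), (e) and (f) of Proposition \ref{prop:coherent} and Corollary \ref{cor:iso}.

Suppose that (i)--(iii) all fail at $p$, and choose $a<k_1<k_2<\cdots$ as in Lemma \ref{lem:groups}(ii). Take
$$
\Omega=\N,\quad P_i=\bigoplus_{l\ge i}Rf_l,\quad L_i=\langle s_i\rangle\cong\Z_{p^{k_i}},\quad L_\infty=\langle s\rangle\cong\Z_{p^a},\quad\tau_is_i=s .
$$
Then \eqref{eq:assume} holds, and each $\alpha_i$ is an inclusion. For $Z\subset\N$, define a twist by
$$
d_i^Z(s_i)=x_i^Z:=\sum_{l\in Z,\ l<i}f_l\otimes\tfrac1p .
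$$

We verify the hypotheses of Proposition \ref{prop:ADshear}. If $r<k_1$, let all $h^r_v$ be zero. Otherwise let $c$ be the largest index with $k_c\le r$, and put
$$
h_\infty^r(s)=-x^Z_c,\qquad h^r_i(s_i)=x^Z_i-x^Z_c\in D(P_i)\quad(i\le c),\qquad h_i^r=0\quad(i>c).
$$
The required equation is clear when $k_i\le r$. When $k_i>r$ we have $L_i[p^r]\subset pL_i$, and both sides vanish there. Every $h_v^r$ takes values killed by $p$, and is either zero or defined on all of $L_v$. So $h_v^r(pt)=0=ph_v^{r+1}(t)$. Hence $E(d^Z)$ admits an ordered scaled $\Kk$-isomorphism to $E(0)$ that commutes with the reductions.

Suppose that $E(d^Z)\cong E(d^{Z'})$. Since $x_1^Z=x_1^{Z'}=0$, equation \eqref{eq:ADobs} for $i=1$ shows that $g_m(s)$ equals a fixed element $y\in D(P)$ for large $m$. For general $i$ it gives
$$
\lambda x_i^Z-\nu_ix_i^{Z'}+y\in D(P_i),
$$
where $\nu_i$ is an integer prime to $p$. Given $l\in Z\triangle Z'$, choose $i>l$. We see that the $l$-th coordinate of $y$ is nonzero. So $Z\triangle Z'$ is finite, and we conclude as before.
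\end{proof}

\subsection{Five cyclic data}
We now consider AH data in which the groups at the sources and sinks are cyclic. The symbol $(b,a)$ stands for $(G_v,T_v)=(\Z_{p^b},\Z_{p^a})$, where $b=\infty$ means $G_v=\Z$. A homomorphism of cyclic groups is denoted by the image of $1$.

A class $z\in\Ext(\Z_{p^a},G)=G/p^a$ induces at level $s$ the map
\begin{equation}\label{eq:class}
\Z_{p^a}[p^s]\to G/p^s,\qquad p^{(a-s)_+}\mapsto p^{(s-a)_+}z .
\end{equation}
A family of maps that commutes with all $\kappa$ is determined by its value at level $a$, so it has this form. The pullback of $z$ along $\tau:\Z_{p^{a'}}\to\Z_{p^a}$ is $\tau p^{a'-a}z$. Write $|T_v|=p^{a_v}$. Applying Proposition \ref{prop:AH}(ii) with one large $m$, we see that $F(d)\cong F(0)$ implies the existence of integers $z_v$ with
\begin{equation}\label{eq:cob}
d_{wi}=\alpha_{wi}z_i-\tau_{wi}\,p^{a_i-a_w}z_w\quad\text{in }G_w/p^{a_i},\qquad\text{for all }w,i .
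\end{equation}

Let $1\le a,b<e$ and $r\ge1$. In the following table, $1,2$ are sources and $3,4$ are sink types. The labels are $(\alpha,\tau,d)$, and labels that are not listed are zero.
$$
\begin{array}{c|cccc|l|c}
&1&2&3&4&\text{labels}&l\\ \hline
\mathrm I&(\infty,e)&-&(b,a)&(\infty,0)&1\to3:\ (1,1,p^l)&(b-a)_+\\
&&&&&1\to4:\ (p^{e-1-l},0,0)&\\ \hline
\mathrm{II}&(0,a)&(\infty,e)&(b,e)&(\infty,0)&1\to3:\ (0,p^{e-a},p^l)&\min(a,b)-1\\
&&&&&2\to3:\ (1,1,0)&\\
&&&&&2\to4:\ (p^{e-1-l},0,0)&\\ \hline
\mathrm{III}&(b,a)&(0,e)&(e,e)&-&1\to3:\ (p^{e-b},p^{e-a},p^l)&(a-b)_+\\
&&&&&2\to3:\ (0,p^{e-1-l},0)&\\ \hline
\mathrm{IV}&(0,r)&(r,r+1)&(r,r+1)&(r+1,0)&1\to3:\ (0,p,p^{r-1})&\\
&&&&&2\to3:\ (1,1,0)&\\
&&&&&2\to4:\ (p,0,0)&\\ \hline
\mathrm V&(0,r+1)&(r+1,r)&(r+1,r)&(r,0)&1\to3:\ (0,1,0)&\\
&&&&&2\to3:\ (1,1,0)&\\
&&&&&2\to4:\ (1,0,p^{r-1})&
\end{array}
$$

\begin{lemma}\label{lem:nosol}
For each of the five data, $F(d)\not\cong F(0)$.
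\end{lemma}

\begin{proof}
The equations \eqref{eq:cob} read as follows.
\begin{align*}
\mathrm I:&\quad p^l\equiv z_1-p^{e-a}z_3\ (\mathrm{mod}\ p^b),\quad p^{e-1-l}z_1\equiv0\ (\mathrm{mod}\ p^e);\\
\mathrm{II}:&\quad p^l\equiv-z_3\ (\mathrm{mod}\ p^{l+1}),\quad z_2\equiv z_3\ (\mathrm{mod}\ p^b),\quad p^{e-1-l}z_2\equiv0\ (\mathrm{mod}\ p^e);\\
\mathrm{III}:&\quad p^l\equiv p^{e-b}z_1-z_3\ (\mathrm{mod}\ p^a),\quad p^{e-1-l}z_3\equiv0\ (\mathrm{mod}\ p^e);\\
\mathrm{IV}:&\quad p^{r-1}\equiv-z_3,\ \ z_2\equiv z_3\ (\mathrm{mod}\ p^r),\quad pz_2\equiv0\ (\mathrm{mod}\ p^{r+1});\\
\mathrm V:&\quad p^{r-1}\equiv z_2,\ \ z_2\equiv z_3\ (\mathrm{mod}\ p^r),\quad pz_3\equiv0\ (\mathrm{mod}\ p^{r+1}).
\end{align*}
In I--III, the last congruence makes its unknown divisible by $p^{l+1}$. We have $l<\min(b,e-a)$ in I, $l<b$ in II, and $l<\min(a,e-b)$ in III. So the other congruences give $p^l\equiv0\pmod{p^{l+1}}$, which is absurd. In IV and V we obtain $p^{r-1}\equiv0\pmod{p^r}$ in the same way.
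\end{proof}

\begin{lemma}\label{lem:sol}
Each of the five data has trivializations at all levels. For \textup{IV} they can be chosen to commute with every $\kappa_{p^s,p^{s'}}$ except $\kappa_{p^r,p^{r+1}}$. For \textup V they can be chosen to commute with all of these except $\kappa_{p^{r+1},p^r}$.
\end{lemma}

\begin{proof}
All classes and maps that are not mentioned are zero. Consider I--III at a level $s<e$. Use the maps \eqref{eq:class} induced by
$$
\mathrm I:\ z_1=p^l;\qquad\mathrm{II}:\ z_2=z_3=-p^l;\qquad\mathrm{III}:\ z_3=-p^l .
$$
These classes satisfy all the congruences above except the last. There the error is the class $\pm p^{e-1}$ on $\Z_{p^e}$, which induces zero at every level $s<e$.

Now let $s\ge e$.
\begin{itemize}
\item In I, put $h_3^s(1)=-p^{l+s-e}$. This defines a map $\Z_{p^a}\to\Z_{p^b}$, since $a+l\ge b$. It satisfies \eqref{eq:triv}, since $d_{p^s}(1)=p^{l+s-e}$.
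\item In II, $d_{p^s}(1)=p^{l+s-a}$ vanishes in $\Z_{p^b}$, since $l+e-a\ge b$. So the zero maps work.
\item In III, put $h_1^s(1)=p^{(b-a)_++s-e}$. This defines a map $\Z_{p^a}\to\Z_{p^b}$, and $p^{e-b}h_1^s(1)=p^{l+s-a}=d_{p^s}(1)$.
\end{itemize}

In IV and V, the twist induces zero at every level $s\ne r$, and there we take the zero maps. At level $r$, use the maps induced by $z_2=z_3=-p^{r-1}$ in IV, and by $z_2=z_3=p^{r-1}$ in V. The only error is the class $\pm p^r$ on $\Z_{p^{r+1}}$, which induces zero at level $r$.

Let $h:T_v[p^r]\to G_v/p^r$ be one of these nonzero maps. It vanishes on $pT_v[p^r]$ and has values in $p^{r-1}G_v/p^rG_v$. So it commutes with the maps $\kappa$ to and from lower levels. For $s>r$, it commutes with the inclusion into level $s$ if $p^{s-1}G_v\subset p^sG_v$. This holds for all $s>r$ in IV, and for $s\ge r+2$ in V. It commutes with the reduction from level $s$ if it vanishes on $p^{s-r}T_v$. This holds for all $s>r$ in V, and for $s\ge r+2$ in IV.
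\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}]
Choose $q\equiv j\pmod2$, and put $r=\min(a,b)$ and $G_o=T_o=0$. Use datum IV if $a<b$ and datum V if $a>b$. The result follows from Lemmas \ref{lem:nosol} and \ref{lem:sol}, Proposition \ref{prop:AH}(i) and \eqref{eq:tors}.
\end{proof}

\subsection{AHD algebras}

\begin{proof}[Proof of Theorem \ref{thm:AHD}]
Suppose that the condition holds. Fix $p$ and $j$, and use the notation of Section 3. Under (i), case (a) or (d) of Proposition \ref{prop:coherent} applies. If $T$ is homogeneous, case (b) applies. In the remaining case of (iii), $U$ is a free $\Z_{p^e}$-module and $p^eT=0$. The bounded pure subgroup $U$ is a direct summand of $G$, and its complement has no $p$-torsion. So $G/p^e$ is free, and case (c) applies. By Corollary \ref{cor:iso}, $\kappa$ is redundant.

Now suppose that the condition fails at $p$. We may choose the parity of $q$ freely. We will realize $T_q$ as $\tor\K_q$ and $T_{q+1}$ as $\tor\K_{q+1}$, with indices modulo $2$. In the rest of the proof the groups of the datum are written $(G_v,T_{(v)})$, to distinguish them from $T_0$ and $T_1$.

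\emph{Unbounded torsion.} Choose $q$ with $T_{q+1}\{p\}$ unbounded, and let $S\subset T_{q+1}$ be as in Lemma \ref{lem:groups}(i). Take one source with groups $(\Z^{(\N)},\Z(p^\infty))$ and one sink type with groups $(\Z^{(\N)},0)$. Let $\alpha$ multiply the $l$-th coordinate by $p^l$. As the twist, take the map $d^\N$ of Lemma \ref{lem:ALM}, regarded as an element of
$$
\operatorname{Hom}\bigl(\Z(p^\infty),D(\Z^{(\N)})\bigr)=\Ext\bigl(\Z(p^\infty),\Z^{(\N)}\bigr).
$$
Its connecting maps are its restrictions to the $n$-torsion subgroups.

Give $o$ the groups $(T_q,S)$. Exhaust $\Z(p^\infty)$ by the subgroups $\langle p^{-k}\rangle$. By purity, $p^{-k}$ has a lift $t_k\in T_{q+1}$ of order $p^k$. Put $c_k(p^{-k})=t_k-pt_{k+1}\in S$. Then
$$
\tor\K_{q+1}=\varinjlim\bigl(S\oplus\langle t_k\rangle\bigr)=T_{q+1},\qquad\tor\K_q\cong T_q .
$$
Lemma \ref{lem:ALM}(i) gives trivializations at all levels. If $F(d)\cong F(0)$, the maps $h^s$ at the source in Proposition \ref{prop:AH}(ii) would extend one another and lift $d^\N$ through $\alpha$. This contradicts Lemma \ref{lem:ALM}(ii) with $Z'=\emptyset$.

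\emph{Bounded torsion.} Now $T_0\{p\}$ and $T_1\{p\}$ are infinite direct sums of cyclic groups, and (ii) and (iii) fail. Let $p^{e_j}$ be their exponents. Let $b_j$ be the least integer for which $u_{b_j}(T_j\{p\})$ is infinite.

Suppose first that, for some $q$, the group $T_{q+1}\{p\}$ is not homogeneous and $b_q<e_{q+1}$. Put $b=b_q$ and $e=e_{q+1}$. If $b_{q+1}<e$, use datum I with $a=b_{q+1}$. Otherwise use datum II with any $a<e$ such that $u_a(T_{q+1}\{p\})\ne0$.

Suppose next that there is no such $q$. Then neither group is homogeneous. Indeed, if $T_q\{p\}$ were homogeneous, the failure of (ii) and (iii) would show that $T_{q+1}\{p\}$ is not, and that $b_q=e_q<e_{q+1}$. Consequently
$$
b_0\ge e_1\ge b_1\ge e_0\ge b_0,
$$
and these four numbers have a common value $e$. Use datum III, with $a,b<e$ chosen so that $u_a(T_{q+1}\{p\})\neq0$ and $u_b(T_q\{p\})\neq0$.

In each case, the sources and sinks contribute to \eqref{eq:tors} groups isomorphic to direct summands of $T_q$ and $T_{q+1}$. Give $o$ complementary summands. By Lemmas \ref{lem:nosol} and \ref{lem:sol} and Proposition \ref{prop:AH}(i), $F(d)$ and $F(0)$ are the required algebras.
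\end{proof}

\end{document}
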